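\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Borel}{\mathcal B}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the classification of\\
infinitely divisible cylindrical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

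\begin{document}
\maketitle

\begin{abstract}
Riedle's description of the characteristics of infinitely divisible cylindrical
measures on a Banach space is derived from the theorems of Bochner and Schoenberg and
one inequality between trigonometric polynomials. The proof needs no L\'evy--It\^o
decomposition, no limit theorem for infinitely divisible laws and no
L\'evy--Khintchine formula. In a separate section the characteristics are constructed,
and it is determined when their third entry yields the L\'evy measures of the finite
dimensional projections.
\end{abstract}

\section{Introduction}

A cylindrical measure on a Banach space amounts to a consistent family of measures on
its finite dimensional quotients, see Vakhania et al \cite{Vak}. The infinitely
divisible ones arise as distributions of cylindrical L\'evy processes. These processes
were studied systematically by Applebaum and Riedle \cite{AR} and serve as noise in
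stochastic evolution equations, see Bod\'o et al \cite{BCJR} for recent work.

Riedle \cite[Th.~3.10]{R11} determines the triplets $(p,q,\nu)$ which occur as
characteristics of infinitely divisible cylindrical measures. The essential condition
is that the non-Gaussian part $\kappa$ of the exponent is negative-definite. The
original proof is the only one we have found in the literature. It represents the
measure by a cylindrical random variable, removes the Gaussian part as in the
L\'evy--It\^o decomposition \cite[Th.~3.9]{AR}, and identifies the characteristics of
the one-dimensional projections. Both implications also use the criterion for weak
convergence of infinitely divisible laws in Jacod and Shiryaev \cite[Th.~VII.2.9]{JS}.

In Section~\ref{se.main} we prove the theorem without any of these steps. The point is
that the Gaussian part can be removed with no knowledge of the jumps: if the real part
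of an exponent $\Psi$ dominates $\frac12q$ for a quadratic form $q$, then
$\Psi-\frac12q$ is negative-definite. This follows by applying a positive functional
to an inequality between trigonometric polynomials. The cylindrical L\'evy measure
enters only through the inequality $\Re\kappa\ge0$ and one application of dominated
convergence.

The combination of the theorems of Bochner and Schoenberg in the sufficiency part is
taken from \cite{R11}. Positivity of the functional just mentioned is the classical
positive maximum principle for the generator of a convolution semigroup, see Courr\`ege
\cite{Cou}. The statement on $\Psi-\frac12q$ can also be read off from the
L\'evy--Khintchine formula in $\R^n$, so we claim only its direct proof and its use
here.

Section~\ref{se.canonical} is not used in the proof of the main theorem. It shows that
every infinitely divisible cylindrical measure has characteristics, so that no result
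of \cite{AR} or \cite{R11} has to be assumed. It also settles a point of
interpretation. The sufficiency part produces a measure whose characteristic function
is given by the prescribed triplet, but $\nu$ need not yield the L\'evy measures of its
projections. We give an example and the exact condition under which it does.

\section{Preliminaries}

Throughout, $U\neq\{0\}$ is a real Banach space and $U^\ast$ is its dual. For a tuple
$\alpha=(a_1,\dots,a_n)$ in $U^\ast$, $u\in U$ and $t\in\R^n$ we write
\[
 \pi_\alpha(u):=(\scapro{u}{a_1},\dots,\scapro{u}{a_n}),\qquad
 t\cdot\alpha:=t_1a_1+\dots+t_na_n .
\]
Let $\Cc_\alpha:=\pi_\alpha^{-1}(\Borel(\R^n))$, and let $\Z(U)$ be the union of all
these $\sigma$-algebras. A {\em cylindrical measure} is a map $\mu:\Z(U)\to[0,\infty]$
which is a measure on each $\Cc_\alpha$. If $\mu(U)=1$, it is a {\em cylindrical
probability measure}, with {\em characteristic function}
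$\phi_\mu(a):=\int_U e^{i\scapro{u}{a}}\,\mu(du)$. The projection
$\mu\circ\pi_\alpha^{-1}$ has the characteristic function
$t\mapsto\phi_\mu(t\cdot\alpha)$. Hence $\phi_\mu$ determines $\mu$. Convolution is
defined through the projections and satisfies
$\phi_{\mu_1\ast\mu_2}=\phi_{\mu_1}\phi_{\mu_2}$.

A function $f:U^\ast\to\C$ is {\em positive-definite} if
$\sum_{j,l}z_j\bar z_lf(a_j-a_l)\ge0$ for all $n\in\N$, $a_1,\dots,a_n\in U^\ast$ and
$z\in\C^n$. It is {\em negative-definite} if it is Hermitian, that is
$f(-a)=\overline{f(a)}$, and these sums are $\le0$ whenever $\sum_jz_j=0$.

A {\em quadratic form} is a function $q(a)=Q(a,a)$, where $Q$ is a symmetric, positive
semi-definite bilinear form on $U^\ast$. If $z=v+iw$ with $v,w\in\R^n$ and
$\sum_jz_j=0$, then expanding $q(a_j-a_l)$ gives
\begin{equation}\label{eq.quad}
 \sum_{j,l=1}^n z_j\bar z_l\,\tfrac12q(a_j-a_l)=-q(v\cdot\alpha)-q(w\cdot\alpha).
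\end{equation}
In particular, $\frac12q$ is negative-definite.

Section~\ref{se.main} relies on the following classical facts only.
\begin{enumerate}
\item[(F1)] Bochner's theorem, \cite[Prop.~VI.3.2]{Vak}: the characteristic functions
of cylindrical probability measures are exactly the positive-definite functions on
$U^\ast$ which equal $1$ at $0$ and are continuous on finite dimensional subspaces.
\item[(F2)] Schoenberg's theorem, \cite[Th.~3.2.2]{BCR}: if $f$ is negative-definite,
then $e^{-cf}$ is positive-definite for every $c>0$.
\item[(F3)] Continuous logarithms, \cite[Lemma~7.6]{Sato}: a continuous function
$\phi:\R^n\to\C\setminus\{0\}$ with $\phi(0)=1$ equals $e^{-f}$ for exactly one
continuous $f$ with $f(0)=0$. For $k\in\N$, the only continuous $k$-th root of $\phi$
with value $1$ at $0$ is $e^{-f/k}$.
\end{enumerate}

\section{Infinitely divisible cylindrical measures}\label{se.main}

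A {\em truncation function} is a bounded measurable $h:\R\to\R$ with $h(y)=y$ near $0$.
We put $\psi_h(y):=e^{iy}-1-ih(y)$. For a constant $c_h$ we then have
\begin{equation}\label{eq.psi}
 \abs{\psi_h(y)}\le c_h\,(y^2\wedge1)\qquad\text{for all }y\in\R.
\end{equation}
A {\em L\'evy measure} on $\R^n$ is a Borel measure which integrates
$\abs{x}^2\wedge1$. Its mass at the origin plays no role.

\begin{definition}
A cylindrical probability measure $\mu$ is {\em infinitely divisible} if it has a
$k$-th convolution root $\mu_k$ among the cylindrical probability measures for every
$k\in\N$. A {\em cylindrical L\'evy measure} is a cylindrical measure $\nu$ such that
$\nu\circ a^{-1}$ is a L\'evy measure on $\R$ for every $a\in U^\ast$.
\end{definition}

With a function $p:U^\ast\to\R$, a quadratic form $q$ and a cylindrical L\'evy measure
$\nu$ we associate
\begin{equation}\label{eq.exponent}
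 \kappa(a):=-ip(a)-\int_U\psi_h(\scapro{u}{a})\,\nu(du),\qquad
 \Psi(a):=\tfrac12q(a)+\kappa(a).
\end{equation}

\begin{definition}\label{de.char}
Such a triplet $(p,q,\nu)_h$ is called {\em cylindrical characteristics} of a
cylindrical probability measure $\mu$ if $-\Psi$ is the distinguished logarithm of
$\phi_\mu$. This means that $\phi_\mu=e^{-\Psi}$, that $\Psi(0)=0$, and that $\Psi$ is
continuous on each line through $0$.
\end{definition}

\begin{remark}
This is \cite[Def.~3.6]{R11} with two conventions made explicit; compare
\cite[Sec.~3]{R15}. First, projections of $\nu$ may charge the origin, since otherwise
the choice $a=0$ would force $\nu=0$. Second, the branch of the logarithm is fixed,
since otherwise any single value of $p$ could be changed by $2\pi$. In \cite{R11} the
branch is fixed by taking for $p(a)$ the drift of $\mu\circ a^{-1}$.
Theorem~\ref{th.existence} shows that the triplets constructed there satisfy
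Definition~\ref{de.char}.
\end{remark}

\begin{lemma}\label{le.continuity}
Every projection $\nu\circ\pi_\alpha^{-1}$ of a cylindrical L\'evy measure $\nu$ is a
L\'evy measure. If $h$ is continuous, then
$a\mapsto\int_U\psi_h(\scapro{u}{a})\,\nu(du)$ is continuous on finite dimensional
subspaces of $U^\ast$.
\end{lemma}
\begin{proof}
The first claim follows from $\abs{x}^2\wedge1\le\sum_j(x_j^2\wedge1)$. At
$a=t\cdot\alpha$ the integral equals
$\int_{\R^n}\psi_h(t\cdot x)\,(\nu\circ\pi_\alpha^{-1})(dx)$. By \eqref{eq.psi} the
integrand has modulus at most $c_h(1+\abs{t}^2)(\abs{x}^2\wedge1)$, so dominated
convergence gives continuity in $t$.
\end{proof}

The next lemma removes the Gaussian part.

\begin{lemma}\label{le.gauss}
Let $\Psi:U^\ast\to\C$ with $\Psi(0)=0$ be such that $e^{-\Psi/k}$ is the
characteristic function of a cylindrical probability measure $\mu_k$ for each $k\in\N$.
If $q$ is a quadratic form with $\frac12q\le\Re\Psi$, then $\Psi-\frac12q$ is
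negative-definite.
\end{lemma}
\begin{proof}
The function $\Psi=\lim_k k(1-\phi_{\mu_k})$ is Hermitian. Fix
$\alpha=(a_1,\dots,a_n)$ and $z=v+iw\in\C^n$ with $\sum_jz_j=0$. By \eqref{eq.quad} we
have to prove
\begin{equation}\label{eq.goal}
 q(v\cdot\alpha)+q(w\cdot\alpha)\le-\sum_{j,l=1}^n z_j\bar z_l\Psi(a_j-a_l).
\end{equation}
Both sides are continuous and homogeneous of degree two in $(v,w)$, so we may assume
that $v,w\in\mathbb Z^n$.

For a trigonometric polynomial $T(x)=\sum_{t\in\mathbb Z^n}c_te^{it\cdot x}$ with
$T(0)=\sum_tc_t=0$ put
\[
 L(T):=\lim_{k\to\infty}k\int_{\R^n}T\,d(\mu_k\circ\pi_\alpha^{-1})
 =\lim_{k\to\infty}\sum_tc_t\,k\big(e^{-\Psi(t\cdot\alpha)/k}-1\big)
 =-\sum_tc_t\Psi(t\cdot\alpha).
\]
The functional $L$ is linear, and $L(T)\ge0$ if $T\ge0$. For $m\in\N$ consider
\begin{gather*}
 P(x):=\Big|\sum_{j=1}^nz_je^{ix_j}\Big|^2,\qquad
 R(x):=\sum_{j=1}^n(1-\cos x_j),\\
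 G_m(x):=\frac{2}{m^2}\big(2-\cos(m\,v\cdot x)-\cos(m\,w\cdot x)\big).
\end{gather*}
All three vanish at $0$. The right hand side of \eqref{eq.goal} is $L(P)$, and
\[
 L(G_m)=\frac{2}{m^2}\big(\Re\Psi(m\,v\cdot\alpha)+\Re\Psi(m\,w\cdot\alpha)\big)
 \ge q(v\cdot\alpha)+q(w\cdot\alpha).
\]

On the cube $[-\pi,\pi]^n$ we have $\abs{x}^2\le\frac{\pi^2}{2}R(x)$. Moreover, since
$\sum_jz_je^{ix_j}=i(v\cdot x+i\,w\cdot x)+O(\abs{x}^2)$, there is a constant $C$
depending only on $z$ such that on this cube
\[
 G_m(x)\le(v\cdot x)^2+(w\cdot x)^2\le P(x)+C\abs{x}^3 .
\]
As also $G_m\le8/m^2$ and $P\ge0$, it follows that
\[
 G_m(x)-P(x)\le\min\Big\{C\abs{x}^3,\frac{8}{m^2}\Big\}
 \le\big(C\abs{x}^3\big)^{2/3}\Big(\frac{8}{m^2}\Big)^{1/3}
 \le\pi^2\Big(\frac Cm\Big)^{2/3}R(x).
\]
By periodicity, $G_m\le P+\pi^2(C/m)^{2/3}R$ holds on all of $\R^n$. Applying $L$ and
letting $m\to\infty$ gives \eqref{eq.goal}.
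\end{proof}

\begin{theorem}[{Riedle \cite[Th.~3.10]{R11}}]\label{th.main}
Let $h$ be a continuous truncation function. For functions $p,q:U^\ast\to\R$ and
$\nu:\Z(U)\to[0,\infty]$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] some infinitely divisible cylindrical probability measure $\mu$ has the
cylindrical characteristics $(p,q,\nu)_h$;
\item[{\rm(b)}]
 \begin{enumerate}
 \item[{\rm(1)}] $p(0)=0$, and $p$ is continuous on finite dimensional subspaces;
 \item[{\rm(2)}] $q$ is a quadratic form;
 \item[{\rm(3)}] $\nu$ is a cylindrical L\'evy measure;
 \item[{\rm(4)}] the function $\kappa$ in \eqref{eq.exponent} is negative-definite.
 \end{enumerate}
\end{enumerate}
If these hold, then
\[
 \phi_\mu(a)=\exp\Big(ip(a)-\tfrac12q(a)+\int_U\psi_h(\scapro{u}{a})\,\nu(du)\Big)
 \qquad\text{for all }a\in U^\ast,
\]
and $\mu=\mu_1\ast\mu_2$ for cylindrical probability measures $\mu_1,\mu_2$ with
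$\phi_{\mu_1}=e^{-q/2}$ and $\phi_{\mu_2}=e^{-\kappa}$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): Properties (2) and (3) belong to the notion of characteristics. On
a finite dimensional subspace $V$ the function $\phi_\mu=e^{-\Psi}$ is continuous and
has no zeros. Its continuous logarithm from (F3) agrees with $-\Psi$ on each line
through $0$, and hence on $V$. Thus $\Psi$ is continuous on $V$, and
Lemma~\ref{le.continuity} gives (1). By (F1) and (F3), the $k$-th convolution root of
$\mu$ has the characteristic function $e^{-\Psi/k}$. Since
\[
 \Re\Psi(a)-\tfrac12q(a)=\int_U\big(1-\cos\scapro{u}{a}\big)\,\nu(du)\ge0,
\]
Lemma~\ref{le.gauss} gives (4).

(b)$\Rightarrow$(a): The functions $\frac12q$, $\kappa$ and their sum $\Psi$ are
negative-definite by \eqref{eq.quad} and (4). They vanish at $0$ and are continuous on
finite dimensional subspaces by (1), (2) and Lemma~\ref{le.continuity}. By (F2) and
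(F1), the functions $e^{-q/2}$, $e^{-\kappa}$ and $e^{-\Psi/k}$ for $k\in\N$ are
therefore characteristic functions of cylindrical probability measures. The measure
$\mu$ with $\phi_\mu=e^{-\Psi}$ is thus infinitely divisible and has the
characteristics $(p,q,\nu)_h$. The identity $e^{-\Psi}=e^{-q/2}e^{-\kappa}$ gives
$\mu=\mu_1\ast\mu_2$.
\end{proof}

\section{Canonical characteristics}\label{se.canonical}

In this section $h$ is any truncation function, and
$H(x):=(h(x_1),\dots,h(x_n))$ for $x\in\R^n$. We now use the L\'evy--Khintchine formula
\cite[Th.~8.1]{Sato}. It states that the infinitely divisible laws on $\R^n$ are those
with characteristic function $e^{-f}$, where
\begin{equation}\label{eq.LK}
 f(t)=-i\gamma\cdot t+\tfrac12t\cdot At
 -\int_{\R^n}\big(e^{it\cdot x}-1-it\cdot H(x)\big)\,\eta(dx)
\end{equation}
for a vector $\gamma$, a symmetric positive semi-definite matrix $A$ and a L\'evy
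measure $\eta$ with $\eta(\{0\})=0$. The exponent $f$ is continuous, and the triplet
$(\gamma,A,\eta)$ is unique. Replacing $H$ by another bounded measurable map which is
the identity near $0$ changes only $\gamma$.

\begin{definition}
Cylindrical characteristics $(p,q,\nu)_h$ of an infinitely divisible cylindrical
probability measure $\mu$ are {\em canonical} if, for every tuple $\alpha$, the measure
$\nu\circ\pi_\alpha^{-1}$ agrees off the origin with the L\'evy measure of
$\mu\circ\pi_\alpha^{-1}$.
\end{definition}

The next result is contained in \cite[Th.~3.4, Th.~3.13(a)]{R11} and goes back to
\cite[Sec.~2]{AR}. The supremum in the proof follows Rosi\'nski's treatment of L\'evy
measures on path spaces \cite[Sec.~2]{Ros}, from which we also take the coordinatewise
truncation.

\begin{theorem}\label{th.existence}
Let $\mu$ be a cylindrical probability measure all of whose projections
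$\mu\circ\pi_\alpha^{-1}$ are infinitely divisible. Then $\mu$ is infinitely divisible
and has canonical characteristics $(p,q,\nu)_h$, where $p(a)$ and $q(a)$ are the drift
and the Gaussian variance of $\mu\circ a^{-1}$.
\end{theorem}
\begin{proof}
Let $f_\alpha$ and $(\gamma_\alpha,A_\alpha,\eta_\alpha)$ be the exponent and the
triplet of $\mu\circ\pi_\alpha^{-1}$. Write $\alpha\preceq\beta$ if the entries of
$\alpha$ lie in the span of $\beta$. In this case $\pi_\alpha=M\pi_\beta$ for a matrix
$M$, and $f_\alpha(t)=f_\beta(M^\top t)$ by (F3). Substituting in \eqref{eq.LK} and
using uniqueness we obtain
\begin{equation}\label{eq.consistent}
 A_\alpha=MA_\beta M^\top,\qquad
 \eta_\alpha(B)=\eta_\beta\big(M^{-1}(B\setminus\{0\})\big)
 \quad\text{for all Borel sets }B.
\end{equation}
For $a\in U^\ast$ put $p(a):=\gamma_a$, $q(a):=A_a$ and $\Psi(a):=f_a(1)$. Taking for
$\alpha$ the single functional $t\cdot\beta$ gives
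$q(t\cdot\beta)=t\cdot A_\beta t$ and $\Psi(t\cdot\beta)=f_\beta(t)$ for all $\beta$
and $t$. Hence $q$ is a quadratic form and $-\Psi$ is the distinguished logarithm of
$\phi_\mu$. Since each $e^{-f_\beta/k}$ is a characteristic function, so is
$e^{-\Psi/k}$ by (F1). Thus $\mu$ is infinitely divisible.

If $\beta$ is linearly independent, then $\pi_\beta$ is onto, so
$\nu_\beta(\pi_\beta^{-1}(B)):=\eta_\beta(B)$ defines a measure on $\Cc_\beta$. By
\eqref{eq.consistent},
\begin{equation}\label{eq.offorigin}
 \nu_\beta\big(\pi_\alpha^{-1}(B\setminus\{0\})\big)=\eta_\alpha(B)
 \qquad\text{whenever }\alpha\preceq\beta .
\end{equation}
In particular, $\nu_\alpha\le\nu_\beta$ on $\Cc_\alpha$ if $\alpha$ is linearly
independent too. Define
\[
 \nu(Z):=\sup\{\nu_\beta(Z):\ \beta\text{ linearly independent},\ Z\in\Cc_\beta\},
 \qquad Z\in\Z(U).
\]
On any $\Cc_\alpha$ this is the supremum of the increasing net of measures
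$(\nu_\beta)_{\beta\succeq\alpha}$, and therefore a measure. By \eqref{eq.offorigin},
$\nu\circ\pi_\alpha^{-1}$ agrees with $\eta_\alpha$ off the origin. So $\nu$ is a
cylindrical L\'evy measure, and \eqref{eq.LK} for $f_a(1)$ shows that $\Psi$ has the
form \eqref{eq.exponent}.
\end{proof}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{th.main} applies in particular to
canonical characteristics. The converse cannot be strengthened to produce canonical
ones.

\begin{example}
Let $U=\R$, let $h$ be continuous, and take $q=0$, $\nu=\delta_{-1}$ and
$p(a)=2\sin a+h(-a)$. Then
\[
 \kappa(a)=-2i\sin a-e^{-ia}+1=1-e^{ia}.
\]
Conditions (1)--(4) hold and $\mu$ is the Poisson law with mean $1$. Its L\'evy measure
is $\delta_1$, which differs from $\nu$.
\end{example}

For canonical characteristics, conditions (1) and (4) have to be replaced by an
identity which prescribes how far $p$ is from being linear. Its necessity for $n=1$ is
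noted in \cite[Sec.~3]{R15}.

\begin{theorem}
Let $p:U^\ast\to\R$ be a function, $q$ a quadratic form and $\nu$ a cylindrical L\'evy
measure. The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] some infinitely divisible cylindrical probability measure has the
canonical characteristics $(p,q,\nu)_h$;
\item[{\rm(b)}] for all $\alpha=(a_1,\dots,a_n)$ and $t\in\R^n$,
\[
 p(t\cdot\alpha)-\sum_{j=1}^nt_jp(a_j)
 =\int_{\R^n}\big(h(t\cdot x)-t\cdot H(x)\big)\,(\nu\circ\pi_\alpha^{-1})(dx).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The integrand in (b) is bounded and vanishes near $0$, so the integral exists by
Lemma~\ref{le.continuity}. Let $D_\alpha(t)$ be the left hand side of (b) minus the
right hand side. Let $g_\alpha$ be the exponent \eqref{eq.LK} with $\gamma_j=p(a_j)$,
with $t\cdot At=q(t\cdot\alpha)$, and with $\eta=\nu\circ\pi_\alpha^{-1}$ off the
origin. Comparing with \eqref{eq.exponent} gives
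\[
 g_\alpha(t)-\Psi(t\cdot\alpha)=iD_\alpha(t).
\]

(a)$\Rightarrow$(b): By (F3), applied on lines, $t\mapsto\Psi(t\cdot\alpha)$ is the
exponent of the projection under $\pi_\alpha$. It has the same L\'evy measure as
$g_\alpha$, so taking imaginary parts shows that $D_\alpha$ is linear. As $D_\alpha$
vanishes at the unit vectors, it is zero.

(b)$\Rightarrow$(a): Now $\Psi(t\cdot\alpha)=g_\alpha(t)$ for all $\alpha$ and $t$. By
(F1), each $e^{-\Psi/k}$ is the characteristic function of a cylindrical probability
measure. The one for $k=1$ is infinitely divisible, and its projections have the
exponents $g_\alpha$, which proves (a).
\end{proof}

\end{document}
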